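\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\Cat}{\mathcal C}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\vac}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Simple quantum vertex algebras generated by\\[1mm] the currents of quantum affine algebras}
\end{center}
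\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\g$ be any simple Lie algebra and $q$ any nonzero complex number that is not a root of unity. We determine the nonlocal vertex algebra generated by the Drinfeld currents of $U_q(\hat\g)$ and the inverses of its Cartan currents, on integrable highest weight modules of every positive level and on all restricted modules of generic level. We prove that this algebra is simple, has a basis of P-B-W type, and depends on the module only through its level. It is a nondegenerate quantum vertex algebra over $\C$. At positive integral level it acts on an irreducible highest weight module exactly when that module is integrable. This answers, at these levels, the structure problem posed by H.~Li in 2005. We also show that the adjoint module, which Li conjectured to be irreducible at level one, is reducible, so that simplicity is the correct statement.
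\end{abstract}

\section{Introduction}

Let $\g$ be a finite-dimensional simple Lie algebra. On all integrable highest weight modules of a given level $\ell$, the currents of $\hat\g$ generate one and the same vertex algebra $L_{\hat\g}(\ell,0)$. This algebra is simple, and those modules are exactly its irreducible modules \cite{fz}. When they constructed the level one vertex representations of quantum affine algebras, Frenkel and Jing \cite{fj} asked for a theory of quantum vertex algebras that would be related to $U_q(\hat\g)$ as vertex algebras are to $\hat\g$.

Li \cite{li1} proposed to start from the currents themselves. He proved that on a restricted $U_q(\hat\g)$-module $W$ the Drinfeld currents and their shifts $a(cz)$ generate a nonlocal vertex algebra $V_W$. He singled out the structure of $V_W$ as the step missing from a complete solution. For the Frenkel--Jing module he conjectured that the adjoint $V_W$-module is irreducible and that the exchange relations are governed by a unique quantum Yang--Baxter operator (\cite{li1}, end of Section 4). The difficulty is that $V_W$ is not naturally a $U_q(\hat\g)$-module, so it cannot be identified through highest weight theory.

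Later, Li refined the construction so that it gives weak quantum vertex algebras \cite{li3,li4,li5}. When the deformation parameter is formal, much more is known. Etingof and Kazhdan \cite{ek} quantized the affine vertex algebras of type $A$, and Kong \cite{k1} constructed $\hbar$-adic quantum vertex algebras with classical limit $L_{\hat\g}(\ell,0)$ for all $\g$. Kong has also treated roots of unity \cite{k2}. For $U_q(\widehat{\mathfrak{sl}}_2)$, Ko\v zi\'c \cite{ko} found bases of related algebras attached to principal subspaces. For complex $q$ there is no classical limit to appeal to, and the infinitely many shifts of a current are separate generators.

In this paper we determine $V_W$ for every $\g$ and every complex $q$ that is not a root of unity. We use the $\phi$-coordinated products of \cite{li4}, and we include the inverses of the Cartan currents among the generators. The answer is expressed through the \emph{string currents}
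$$E_\sigma(z)=X_i^+(cz)\,X_i^+(q_i^2cz)\cdots X_i^+(q_i^{2m-2}cz).$$
Let $W$ be an integrable highest weight module of level $\ell>0$, and let $k_i$ be its level for the $i$-th copy of $U_{q_i}(\widehat{\mathfrak{sl}}_2)$. Strings of length $m>k_i$ vanish, and those of length $k_i$ are invertible. Normally ordered multiplication by the latter and by the Cartan currents generates an algebra $\T$, which is a twisted ring of differential Laurent polynomials. We prove (Theorem \ref{tmain}) that \emph{$V_W$ is simple and is a free $\T$-module, with a basis of ordered fermionic monomials}
$$(E_{\sigma_1})_{-n_1}\cdots(E_{\sigma_t})_{-n_t}\vac$$
\emph{in the strings of length less than $k_i$}. At generic level the corresponding theorem holds for every restricted module, with strings of all lengths in both $X^+$ and $X^-$.

It follows that $V_W$ does not depend on $W$. We prove that it is nondegenerate in the sense of \cite{ek}, so that it is a quantum vertex algebra with a unique quantum Yang--Baxter operator, and we describe its modules (Theorems \ref{tind}--\ref{tmod}). This gives the counterpart of $L_{\hat\g}(\ell,0)$ for complex $q$. The remaining levels, such as the nonintegral rational ones, are not treated here.

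As for Li's conjecture, its first assertion is false, with or without the inverses (Proposition \ref{pred}). What holds instead is the absence of two-sided ideals, and for this the inverses are necessary. Its second assertion holds for our version of $V_W$, in all types and at all the levels above.

The idea of the proof is to order the shifts $c$ and to shorten the string that ends first, by taking residues against a current $X_i^-$. At integral level this is possible because every noninvertible string is shorter than the distance between the two poles of $X^+_i(z)X^-_i(w)$. Several ingredients are borrowed. Strings are quantum versions of the quasi-particles of \cite{fs,g} (cf. \cite{lp,ko}), and our spanning argument adapts the filtration of \cite{fs}. Their combinatorics is that of Zelevinsky's segments \cite{z}. The vanishing of long strings is due to Ding and Miwa \cite{dm}, and the difference equation for strings of length $k_i$ to Ding and Feigin \cite{df}. The passage from simplicity to nondegeneracy follows the strategy of \cite{li2}.

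The plan is the following. In Section 2 we recall $V_W$ and construct operators that preserve its ideals. In Section 3 we study strings and the algebra $\T$. In Section 4 we prove the basis theorem and simplicity. In Section 5 we obtain the quantum vertex algebra structure and describe the modules.

\section{Nonlocal vertex algebras generated by Drinfeld currents}

In this section we fix the notation for the currents and their products, and we construct a commuting family of operators on $V_W$ that preserves every ideal.

Let $(c_{ij})_{i,j\in I}$ be the Cartan matrix of $\g$, with $I$ totally ordered. Let $d_i$ be the coprime positive integers for which $b_{ij}=d_ic_{ij}$ is symmetric, and let $r=\max d_i$. We have
\begin{equation}\label{eb}
|b_{ij}|<d_i+d_j\qquad\text{for }i\ne j.
\end{equation}
Set $q_i=q^{d_i}$ and $g_{ij}(x)=(q^{b_{ij}}-x)/(1-q^{b_{ij}}x)$.

Let $X_i^\pm(z)$ and $\psi_i^\pm(z)$ be the Drinfeld currents of $U_q(\hat\g)$ \cite{dr}, where $\psi_i^\pm$ is a power series in $z^{\mp1}$. The central element $\gamma^{1/2}$ will always act as a scalar. Put
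$$E_i(z)=X_i^+(z),\quad F_i(z)=X_i^-(\gamma^{-1}z),\quad K_i(z)=\psi_i^+(\gamma^{-1/2}z),\quad L_i(z)=\psi_i^-(\gamma^{1/2}z).$$
The $K_i$ commute with each other, as do the $L_i$, and their constant terms satisfy $K_{i,0}L_{i,0}=1$. With $g_{ij}$ expanded at $0$, the remaining relations are
\begin{align*}
K_i(z)E_j(w)&=g_{ij}(w/z)E_j(w)K_i(z),\\
K_i(z)F_j(w)&=g_{ij}(w/z)^{-1}F_j(w)K_i(z),\\
E_i(z)L_j(w)&=g_{ij}(w/z)L_j(w)E_i(z),\\
F_i(z)L_j(w)&=g_{ij}(\gamma^2w/z)^{-1}L_j(w)F_i(z),\\
K_i(z)L_j(w)&=g_{ij}(w/z)g_{ij}(\gamma^2w/z)^{-1}L_j(w)K_i(z),\\
(z-q^{b_{ij}}w)E_i(z)E_j(w)&=(q^{b_{ij}}z-w)E_j(w)E_i(z),\\
(z-q^{-b_{ij}}w)F_i(z)F_j(w)&=(q^{-b_{ij}}z-w)F_j(w)F_i(z),\\
E_i(z)F_j(w)-F_j(w)E_i(z)&=\frac{\delta_{ij}}{q_i-q_i^{-1}}
\Big(\delta\Big(\frac wz\Big)K_i(z)-\delta\Big(\frac w{\gamma^2z}\Big)L_i(z)\Big),
\end{align*}
together with the quantum Serre relations.

Elements of $\E(W)=\Hom(W,W((z)))$ are called fields. We call a module $W$ \emph{restricted} if $E_i$, $F_i$ and $K_i^{\pm1}$ are fields on $W$. Highest weight modules are restricted. We consider two cases:
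\begin{itemize}
\item[(I)] \emph{integral level}: $\gamma^{1/2}=q^{r\ell/2}$, for a positive integer $\ell$ and a fixed square root of $q$;
\item[(G)] \emph{generic level}: $q$ and $\gamma$ are multiplicatively independent.
\end{itemize}
Let $\Gamma\subset\C^\times$ be the group generated by $q$ and $\gamma^{1/2}$. We make $\Gamma$ a totally ordered group with $q>1$ and, in case (G), with $\gamma>q^n$ for all $n$. Inequalities between elements of $\Gamma$ refer to this order.

Fix a nonzero restricted module $W$. The \emph{generators} are the fields
$$E_i(cz),\quad F_i(cz),\quad K_i(cz)^{\pm1},\quad L_i(cz)^{\pm1}\qquad(i\in I,\ c\in\Gamma).$$
Let $\Lambda$ be the free abelian group on symbols $e_{i,c},f_{i,c}$. We give these generators the \emph{classes}
$$e_{i,c},\quad f_{i,c},\quad \pm(e_{i,c}+f_{i,c}),\quad \pm(e_{i,c}+f_{i,\gamma^2c}),$$
and we evaluate functions on $\Lambda$ at a generator through its class.

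Call an operator series \emph{regular} if it lies in $\Hom(W,W((z_1,\dots,z_m)))$. A product $a_1(z_1)\cdots a_m(z_m)$ of generators becomes regular after multiplication by factors $z_k-cz_l$ with $c\in\Gamma$ (\cite{li1}, proof of Lemma 3.2). We write $[a_1(z_1)\cdots a_m(z_m)]$ for the resulting fraction. The relations give
\begin{equation}\label{eex}
[\cdots a(z)b(w)\cdots]=\rho_{a,b}(w/z)\,[\cdots b(w)a(z)\cdots].
\end{equation}
Here the rational function $\rho_{a,b}$ is multiplicative in the classes of $a$ and $b$, with
$$\rho_{E_i,E_j}=g_{ij},\qquad\rho_{F_i,F_j}=g_{ij}^{-1},\qquad\rho_{E_i,F_j}=\rho_{F_i,E_j}=1.$$
A factor $K_i^{\pm1}$ at the right end of a product contributes no poles, and neither does a factor $L_i^{\pm1}$ at the left end.

Put $\Delta(u)=\prod_{k<l}(u_k-u_l)$ and
$$\la a_1(u_1)\cdots a_m(u_m)\ra=[a_1(z_1)\cdots a_m(z_m)]\big|_{z_k=ze^{u_k}}\ \in\ \E(W)[[u]][\Delta^{-1}].$$
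A \emph{coefficient} of such a series is a finite linear combination of coefficients of its expansion in $\E(W)((u_1))\cdots((u_m))$. On each space $\Delta^{-M}\C[[u]]$, taking coefficients gives exactly the continuous linear functionals. The span of the coefficients does not change if the series is multiplied by a unit of $\C[[u]]$ or by integral powers of the $u_k-u_l$.

\begin{de}
We denote by $V_W$, or simply $V$, the span of the coefficients of all products $\la a_1(u_1)\cdots a_m(u_m)\ra$ of generators.
\end{de}

By \cite{li4}, Section 4, products are defined in the same way for arbitrary elements of $V$, and $V$ is a nonlocal vertex algebra with $\vac=1_W$ and $Y(v,x)v'=\la v(x)v'(0)\ra$. The expansion of $\la a_1(u_1)\cdots a_m(u_m)\ra$ is $Y(a_1,u_1)\cdots Y(a_m,u_m)\vac$. If $v$ is a coefficient of this series, a product containing $v(x)$ is computed by substituting $a_1(x+u_1)\cdots a_m(x+u_m)$ for $v(x)$ and taking the same coefficient.

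\begin{rem}
In \cite{li1} the same fractions are expanded at $z_k=z+x_k$. Since $u_k=\log(1+x_k/z)$, the two constructions, applied to the same generators, have the same $\C[z^{\pm1}]$-span in $\E(W)$.
\end{rem}

Ideals are always two-sided.

\begin{lem}\label{lD}
For every homomorphism $\varphi:\Lambda\to\C$ and every $n\ge0$ there is an operator $D_{\varphi,n}$ on $V$ such that, for generators $a_k$,
$$D_{\varphi,n}\la a_1(u_1)\cdots a_m(u_m)\ra=\Big(\sum_k\varphi(a_k)u_k^n\Big)\la a_1(u_1)\cdots a_m(u_m)\ra .$$
These operators preserve every ideal of $V$.
\end{lem}

\begin{proof}
Let $t$ be $K_i(cz)$ or $L_i(cz)$. The field $h=t^{-1}z\,dt/dz$ is a coefficient of $\la t(u)t^{-1}(0)\ra$, so it lies in $V$. Write $A$ for $a_1(u_1)\cdots a_m(u_m)$. Differentiating (\ref{eex}) gives
\begin{equation}\label{eh}
\la h(x)A\ra-\la Ah(x)\ra=\sum_k\partial_x\log\rho_{t,a_k}(e^{u_k-x})\,\la A\ra .
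\end{equation}
The $k$-th logarithmic derivative is $\varphi_t(a_k)/(x-u_k)$ plus a power series, where $\varphi_t(a)$ is the order of $\rho_{t,a}$ at $1$. One term on the left has no pole at $x=u_k$: the second if $t=K_i(cz)$, and the first if $t=L_i(cz)$. Hence the principal part of $Y(h,x)v$, respectively of $-\la v(0)h(x)\ra$, defines operators $\sum_nD_{\varphi_t,n}v\,x^{-n-1}$ with the required property. They preserve ideals, because $\la v(0)h(x)\ra=e^{x\mathcal D}Y(v,-x)h$, where $\mathcal Dv=v_{-2}\vac$.

Identify $\Lambda$ with $\Z[\Gamma]^I\oplus\Z[\Gamma]^I$, and regard $B=(q^{b_{ij}}-q^{-b_{ij}})$ as a matrix over the domain $\Z[\Gamma]$. If all $\varphi_t$ vanish on $(\lambda,\lambda')$, then
$$B(\lambda-\lambda')=B(\lambda-\gamma^{-2}\lambda')=0.$$
By (\ref{eb}), the highest term of the product of the diagonal entries survives in $\det B$, so $\det B\ne0$. Since $\gamma^2\neq1$, we get $\lambda=\lambda'=0$. Thus on any finite set of generators a given $\varphi$ agrees with a linear combination of the $\varphi_t$. Both assertions follow.
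\end{proof}

In particular, $V$ is graded by $\Lambda$. Let $R$ be a commutative $\C$-algebra and $\theta:\Lambda\to R[[u]]^\times$ a homomorphism. Multiplying each product of generators by $\prod_k\theta_{a_k}(u_k)$ defines an automorphism of $V\otimes R$, which we call the \emph{twist} by $\theta$. Indeed, if $\log(\theta(u)/\theta(0))=\sum_{n\ge1}\varphi_nu^n$, then on vectors of class $\lambda$ it is $\theta_\lambda(0)\exp\sum_nD_{\varphi_n,n}$, and this is a finite sum on each vector.

\begin{de}
A subspace of $V$ is \emph{stable} if it is preserved by the modes of $Y(a,x)$ for all generators $a$, and by all $D_{\varphi,n}$.
\end{de}

Every ideal is stable. A stable subspace is preserved by all $Y(v,x)$, since the generators generate $V$, and by all twists. By (\ref{eex}) it is then preserved by the right multiplication $v\mapsto\la v(0)t(x)\ra$, whenever $t$ is a generator or a product of generators taken at one point.

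\begin{prop}\label{pred}
The adjoint module of $V$ is reducible. So is the adjoint module of the algebra of \cite{li1}, Proposition 4.9, for the Frenkel--Jing module. The subalgebra of $V$ generated without the inverses of $K_i$ and $L_i$ is not simple.
\end{prop}

\begin{proof}
The field $K_i$ maps $W$ into $W[z^{-1}]$. So $v(z_1)K_i(z_2)$ is regular for every field $v$, and $K_i$ is a vacuum-like vector in either construction. By \cite{li1}, Lemma 6.1, some endomorphism of the adjoint module sends $\vac$ to $K_i$. It is not a scalar, because $K_i$ does not commute with $L_i$. Both algebras have countable dimension, so Schur's lemma shows that the adjoint module is reducible. Without the inverses, all classes have nonnegative coordinates, and the components of nonzero class span a proper nonzero ideal.
\end{proof}

\section{Strings and invertible vertex operators}

In this section we introduce the string currents, compute their residues, and construct the algebra $\T$. The symbol $\doteq$ means equality up to a nonzero constant.

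Set $\zeta_{ii}(z,w)=(z-q_i^2w)/(z-w)$, and set $\zeta_{ij}=1$ if $b_{ij}=0$. For $b_{ij}<0$ set
$$\zeta_{ij}(z,w)=(z-q^{b_{ij}}w)/z\quad\text{if }i<j,\qquad\zeta_{ij}(z,w)=(q^{b_{ij}}w-z)/w\quad\text{if }i>j.$$
For variables $z_1,\dots,z_n$ of colors $i_1,\dots,i_n\in I$, define
\begin{align*}
\sE(z_1,\dots,z_n)&=\prod_{k<l}\zeta_{i_ki_l}(z_k,z_l)\,[E_{i_1}(z_1)\cdots E_{i_n}(z_n)],\\
\sF(z_1,\dots,z_n)&=\prod_{k<l}\zeta_{i_ki_l}(z_k,z_l)\,[F_{i_n}(z_n)\cdots F_{i_1}(z_1)].
\end{align*}
By the quadratic relations these are symmetric in the colored variables. They are regular, since the denominators $z_k-z_l$ cancel by antisymmetry.

Given the quadratic relations, the Serre relations are equivalent to the following \emph{wheel conditions}. If $b=b_{ij}<0$, then $\sE$ and $\sF$ vanish when a variable of color $i$ equals $w$ and $1-c_{ji}$ variables of color $j$ equal
\begin{equation}\label{ewheel}
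q^{b}w,\ q^bq_j^2w,\ \dots,\ q^{-b}w .
\end{equation}
Indeed, by the distribution identity of Enriquez (\cite{e}, Proposition 2.1), proved in general in \cite{dj}, the Serre expression is $\sE$ (or $\sF$) times a monomial and the symmetrized delta function of the locus (\ref{ewheel}). This applies to every restricted module, because the homogeneous components of an element of $W((z_1,\dots,z_n))$ are Laurent polynomials.

\begin{de}
A \emph{string} of color $i$ and length $m$ is a subset $\sigma=\{c,q_i^2c,\dots,q_i^{2m-2}c\}$ of $\Gamma$. Its least and greatest elements are $\bt\sigma$ and $\tp\sigma$, and $\sigma^-=\sigma\setminus\{\tp\sigma\}$. We set
$$E_\sigma(z)=[E_i(cz)\cdots E_i(q_i^{2m-2}cz)],\qquad F_\sigma(z)=[F_i(q_i^{2m-2}cz)\cdots F_i(cz)],$$
and $E_\emptyset=F_\emptyset=1$. The \emph{head} of $\sigma$ is $(i,\tp\sigma)$. Pairs $(i,c)$ are ordered by $q_ic\in\Gamma$, with ties broken by $i$.
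\end{de}

The fields $E_\sigma$ and $F_\sigma$ lie in $V$. They are nonzero constant multiples of the values of $\sE$ and $\sF$ on $\sigma z$.

\begin{lem}\label{lres}
As a function of $w$, $[F_i(w)\sE(z_1,\dots,z_n)]$ has at most simple poles, at $w=z_k$ and $w=\gamma^2z_k$ for $i_k=i$. Up to nonzero constants depending only on $i$, the residues with respect to $dw/w$ are, respectively,
$$\prod_{l\ne k}\zeta_{i_li}(z_l,z_k)\;\sE(\dots\widehat{z_k}\dots)K_i(z_k),\qquad
\prod_{l\ne k}\zeta_{ii_l}(z_k,z_l)\;L_i(z_k)\sE(\dots\widehat{z_k}\dots).$$
The resulting decomposition into principal parts and a remainder can be specialized to any union of strings, each with its own variable. The first residue then vanishes unless $z_k$ is the top of its string, and the second unless $z_k$ is the bottom.
\end{lem}

\begin{proof}
The poles are those of the $E$--$F$ relation. To compute the residues, use the symmetry of $\sE$ to put $z_k$ last, respectively first. The only denominators in the decomposition that do not involve $w$ are the $z_k-z_l$, and these remain nonzero under the specialization. Finally, $\zeta_{ii}(q_i^2z,z)=0$.
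\end{proof}

\begin{rem}\label{rmirror}
Reverse the order of all products, and interchange $X^+$ with $X^-$ and $\psi^+$ with $\psi^-$. Since $g_{ij}(1/x)=g_{ij}(x)^{-1}$, this preserves (\ref{eex}). It also preserves the poles, the wheel conditions, and the residues up to constants. We call it the \emph{mirror symmetry}. For example, $[F_\sigma(z)E_i(w)]$ has a $K_i$-residue that removes the bottom of $\sigma$, and an $L_i$-residue that removes the top.
\end{rem}

In case (I) put $k_i=r\ell/d_i$, so that $q_i^{2k_i}=\gamma^2$.

\begin{de}
In case (G), $\Cat$ is the category of all restricted modules. In case (I), it is the category of restricted modules on which each $K_{i,0}$ is diagonalizable with eigenvalues in $q_i^{\Z}$, and on which
\begin{equation}\label{edm}
E_\sigma(z)=F_\sigma(z)=0\quad\text{for all strings $\sigma$ of color $i$ and length }k_i+1 .
\end{equation}
\end{de}

Ding and Miwa \cite{dm} proved (\ref{edm}) for the integrable highest weight $U_{q_i}(\widehat{\mathfrak{sl}}_2)$-modules of level $k_i$. An integrable highest weight $U_q(\hat\g)$-module of level $\ell$ restricts to a direct sum of these, so it belongs to $\Cat$. From now on $W\in\Cat$.

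We say that a field $t$ \emph{splits} as $t(z)=t_-(z)t_+(z)$ if the following hold:
\begin{itemize}
\item $t_+$ maps $W$ into $W[z^{\pm1}]$;
\item $t_-\in1+z(\End W)[[z]]$, with coefficients in the commutative algebra generated by the coefficients of the $L_j^{\pm1}$;
\item $a(z)t_-(w)=\chi_{a,t}(w/z)t_-(w)a(z)$ for every generator $a$, where $\chi_{a,t}$ is rational and multiplicative in the class of $a$.
\end{itemize}
The fields $K_i^{\pm1}$ split with $t_-=1$, and the fields $L_i^{\pm1}$ split with $t_+=L_{i,0}^{\pm1}$. Suppose that $t$ and $t'$ are generators or string currents that split. Moving $t_-$ and $t'_-$ to the left in (\ref{eex}) gives
\begin{equation}\label{epp}
P(w/z)\,t_+(z)t'_+(w)=P'(w/z)\,t'_+(w)t_+(z)
\end{equation}
for some coprime nonzero polynomials $P,P'$.

\begin{prop}\label{pS}
In case (I), fix $i$ and put $p=q_i^2$, $k=k_i$, $\sigma=\{1,p,\dots,p^{k-1}\}$, $S=S_i=E_\sigma$ and $G=F_\sigma$. Then $S$ and $G$ split, with $G_-=S_-^{-1}$. Both $S_+$ and $G_+$ are automorphisms of $W[z^{\pm1}]$, and
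\begin{gather}
S(z)K_i(p^kz)\doteq L_i(z)S(pz),\label{eS1}\\
S_-(z)F_i(p^{k-1}z)S_+(z)\doteq E_{\sigma^-}(z)K_i(p^{k-1}z),\label{eS2}\\
G_+(z)S_+(z)\doteq\textstyle\prod_{c\in\sigma}K_i(cz).\label{eS3}
\end{gather}
Moreover, for $j\ne i$,
\begin{equation}\label{echi}
\chi_{F_i,S}(x)=\frac1{(1-\gamma^2x/p)(1-\gamma^2x)},\qquad
\chi_{F_j,S}(x)=\prod_{n=0}^{-c_{ij}-1}(1-q^{b_{ij}}p^n\gamma^2x).
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{lres} to the vanishing string $\{1,\dots,p^k\}$. Its two poles coincide at $w=p^kz$, so their residues cancel. This is (\ref{eS1}). The mirror argument gives $G(pz)K_i(z)\doteq L_i(z)G(z)$.

As $p$ is not a root of unity, there are power series $S_-$ in $z$ and $A$ in $z^{-1}$, with constant term $1$, such that
$$L_i(z)=L_{i,0}S_-(z)S_-(pz)^{-1},\qquad K_i(p^kz)=K_{i,0}A(z)^{-1}A(pz).$$
The series $A^{\pm1}$ map $W$ into $W[z^{-1}]$. To see this, restrict to the subspace generated from one vector by the commuting coefficients of $K_i^{\pm1}$. There $K_i(z)$ is an invertible polynomial in $z^{-1}$, so its nonconstant coefficients are nilpotent.

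Put $S_+=S_-^{-1}S$ and $S_0=S_+A^{-1}$. Then (\ref{eS1}) becomes
\begin{equation}\label{eS0}
S_0(pz)\doteq S_0(z)K_{i,0}^2 .
\end{equation}
So $S_0(z)$ involves at most one power of $z$ on each eigenspace of $K_{i,0}$, and $S_+$ maps $W$ into $W[z^{\pm1}]$. The same argument applies to $G_+=S_-G$.

The series $\chi_{a,S}$ is determined by
$$\chi_{a,S}(x)/\chi_{a,S}(px)=\rho_{a,L_i}(x)/\rho_{a,L_i}(0).$$
This gives (\ref{echi}) and $\chi_{E_j,S}(x)=\chi_{F_j,S}(\gamma^{-2}x)^{-1}$. Hence $S$ and $G$ split.

We now have $[F_i(w)S(z)]=\chi_{F_i,S}(z/w)S_-(z)F_i(w)S_+(z)$. Comparing the residue at $w=p^{k-1}z$ with Lemma \ref{lres} gives (\ref{eS2}). Similarly,
$$[F_i(w_1)\cdots F_i(w_k)S(z)]=\prod_j\chi_{F_i,S}(z/w_j)\prod_{j<l}\zeta_{ii}(w_l,w_j)^{-1}\;S_-(z)\sF(w_1,\dots,w_k)S_+(z).$$
Take residues at $w_j=p^{j-1}z$ for $j=k,k-1,\dots,1$ in turn. At each step the scalar factor on the right has a simple pole, so the right side gives a nonzero multiple of $S_-GS_+=G_+S_+$. By Lemma \ref{lres} the left side gives a nonzero multiple of $\prod_{c\in\sigma}K_i(cz)$. This proves (\ref{eS3}).

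Finally, put $w=z$ in (\ref{epp}) to get $P(1)G_+S_+=P'(1)S_+G_+$. Neither $G_+S_+$ nor $S_+G_+$ is zero, since $(G_+S_+)^2$ is invertible. As $P$ and $P'$ are coprime, both constants are nonzero. So both composites are invertible.
\end{proof}

Let $t$ be a shift of $K_i^{\pm1}$ or $L_i^{\pm1}$, or, in case (I), of one of the fields $S,G$. Define the normally ordered multiplication
$$R_t(u)v=t_-(ze^u)\,v(z)\,t_+(ze^u)\in\E(W)[[u]].$$
For generators $a_k$ we have
\begin{equation}\label{eR}
R_t(u)\la a_1(u_1)\cdots a_m(u_m)\ra=\prod_k\chi_{a_k,t}(e^{u-u_k})^{-1}\la a_1(u_1)\cdots a_m(u_m)t(u)\ra .
\end{equation}
Thus $R_t(u)$ is a twist followed by a right multiplication. Its coefficients preserve $V$ and every stable subspace. The same holds for $R_t(u)^{-1}$, by (\ref{eS3}) when $t$ is a shift of $S$ or $G$. Also
\begin{equation}\label{eYR}
\begin{split}
D_{\varphi,n}R_t(u)-R_t(u)D_{\varphi,n}&=\varphi(t)u^nR_t(u),\\
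Y(a,x)R_t(u)&=\chi_{a,t}(e^{u-x})R_t(u)Y(a,x).
\end{split}
\end{equation}

\begin{de}
Let $\Theta$ consist of all $K_i(cz)$, together with all $S_i(cz)$ in case (I) and all $L_i(cz)$ in case (G). Let $\T\subset\End V$ be the algebra generated by the coefficients of $R_t(u)^{\pm1}$ for $t\in\Theta$.
\end{de}

The classes of the elements of $\Theta$ are linearly independent in $\Lambda$. Fix any total order on $\Theta$.

\begin{lem}\label{lT}
Write $R_t(u)=R_t(0)\exp\sum_{n\ge1}h_{t,n}u^n$. The $h_{t,n}$ commute with each other, and the $R_t(0)$ commute up to scalars. The elements
\begin{equation}\label{eT}
\prod_{t\in\Theta}R_t(0)^{m_t}\cdot(\text{a monomial in the }h_{t,n})\qquad(m_t\in\Z,\text{ almost all zero})
\end{equation}
form a basis of $\T$. If $\varphi(t)=1$ and $\varphi$ vanishes on the rest of $\Theta$, then $\operatorname{ad}D_{\varphi,0}$ multiplies (\ref{eT}) by $m_t$, and $\operatorname{ad}D_{\varphi,n}$ acts as $\partial/\partial h_{t,n}$ for $n\ge1$.
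\end{lem}

\begin{proof}
In (\ref{epp}) both operator products are automorphisms of the free module $W[z^{\pm1},w^{\pm1}]$. Hence $P/P'$ is a monomial. Therefore
$$R_t(u)R_{t'}(u')\doteq e^{m(u-u')}R_{t'}(u')R_t(u)$$
for some integer $m$. This gives the commutation statements. It also shows that conjugation by $R_{t'}(0)$ changes $h_{t,n}$ by a constant, so the elements (\ref{eT}) span. The last assertion follows from (\ref{eYR}), and it implies linear independence.
\end{proof}

\begin{lem}\label{lspan}
As a $\T$-module, $V$ is generated by the coefficients of products of shifted currents $E_i$ and $F_i$. In case (I) the $E_i$ suffice.
\end{lem}

\begin{proof}
In case (I), (\ref{eS1}) and the definition of $S_-$ express $R_{L_i}(u)$ through the $R_t(u)^{\pm1}$ with $t\in\Theta$. So in both cases a factor $K_i^{\pm1}$ or $L_i^{\pm1}$ can be moved to the right by (\ref{eex}) and absorbed into $\T$ by (\ref{eR}). In case (I), move a factor $F_i$ to the right as well. By (\ref{eS2}), applying the appropriate $R_S(u)$ replaces it with $E_{\sigma^-}K_i$, up to a scalar function. Since $R_S(u)$ is invertible over $\T$, this removes the $F_i$ one at a time.
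\end{proof}

\section{P-B-W bases and simplicity}

In this section we prove the main theorem. We first show that ordered monomials in the strings span $V$ over $\T$. We then show that they are independent modulo every proper stable subspace.

A \emph{type} $\mu$ is a finite multiset of strings, each marked as an $E$-string or an $F$-string. In case (I) only $E$-strings are allowed, and $\mu$ is \emph{reduced} if its strings of color $i$ have length less than $k_i$. In case (G) every type is reduced. The \emph{size} of $\mu$ is the pair
$$\Big(\sum_{\sigma\in\mu}|\sigma|,\ -\sum_{\sigma\in\mu}|\sigma|^2\Big),$$
and sizes are well ordered lexicographically. The first entry is the number of \emph{points} of $\mu$.

\begin{de}
A \emph{standard monomial} is a vector
$$(F_{\tau_s})_{-m_s}\cdots(F_{\tau_1})_{-m_1}(E_{\sigma_1})_{-n_1}\cdots(E_{\sigma_t})_{-n_t}\vac\qquad(m_k,n_k\ge1)$$
of reduced type, subject to the following conditions. The heads of $\sigma_1,\sigma_2,\dots$ weakly decrease; lengths weakly increase among strings with equal heads; and $n_k>n_{k+1}$ if $\sigma_k=\sigma_{k+1}$. The same conditions hold for the $\tau_k$ and $m_k$.
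\end{de}

Attach a variable $u_\sigma$ to each member $\sigma$ of a type $\mu$. Let $P_\mu(u)$ be the expansion of $[\sF\,\sE]$ in which the variables of $\sF$ and $\sE$ are the $cze^{u_\sigma}$, $c\in\sigma$, for the $F$-strings and the $E$-strings respectively. For strings $\tau,\sigma$ of colors $j,i$ put
$$\zeta_{\tau,\sigma}=\prod_{c'\in\tau,\ c\in\sigma}\zeta_{ji}(c'e^{u_\tau},ce^{u_\sigma}).$$
This is a unit times a power of $u_\tau-u_\sigma$. The exponent is
\begin{equation}\label{eord}
\begin{cases}
\#\{c\in\sigma\mid q^{b_{ij}}c\in\tau\}&\text{if }b_{ij}<0,\\
\epsilon(\bt\tau\in q_i^2\sigma)-\epsilon(\tp\tau\in\sigma)&\text{if }i=j,
\end{cases}
\end{equation}
where $\epsilon$ is $1$ on a true statement and $0$ on a false one. Define
$$N_\mu(u)=P_\mu(u)\Big/\prod\zeta_{\tau,\sigma},$$
the product being over pairs of equally marked members of $\mu$ in which $\tau$ has the strictly greater head.

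Let $O_\mu$ be the ring of power series in the $u_\sigma$ that are invariant under permutations of equal members of $\mu$, and let $O_\mu^*$ be its continuous dual. Let $V_{<\mu}$ be the $\T$-span of the coefficients of the $P_\nu$ of smaller size.

\begin{lem}\label{lreg}
Modulo $V_{<\mu}$, the series $N_\mu$ is a power series, invariant under permutations of equal members of $\mu$.
\end{lem}

\begin{proof}
Invariance is clear. First give every point of $\mu$ its own variable. Then $[\sF\,\sE]$ has only simple poles, between $E$- and $F$-variables. By Lemma \ref{lres} and (\ref{eR}), their residues lie in the $\T$-span of products with fewer points. So modulo $V_{<\mu}$ we have a power series, and it satisfies the wheel conditions. The differences $u_\tau-u_\sigma$ are pairwise coprime. It therefore suffices to prove that $P_\mu$ is divisible by each $\zeta_{\tau,\sigma}$ separately.

Let $b=b_{ij}<0$, and let $c\in\sigma$ satisfy $q^bc\in\tau$. By (\ref{eb}) and the order of the heads,
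$$q^{-b}c<q_iq_jc\le q_j^2\tp\tau .$$
Since $q^{-2b}$ is a power of $q_j^2$, the whole wheel $q^bc,\dots,q^{-b}c$ lies in $\tau$. Specialize the variables of $\tau$ first. The series then vanishes when the variable $u_c$ of the point $c$ equals $u_\tau$. So it is divisible by the product of the $u_c-u_\tau$ over all such $c$. Specializing the variables of $\sigma$ gives the order required by (\ref{eord}).

Let $i=j$. The exponent (\ref{eord}) is $0$ unless $\bt\tau\in q_i^2\sigma$, in which case it is $1$. In that case $\sigma\cup\tau$ is a string longer than both $\sigma$ and $\tau$. On $u_\tau=u_\sigma$ the series $P_\mu$ is a restriction of $P_\nu$, where $\nu$ has $\sigma\cup\tau$ and $\sigma\cap\tau$ in place of $\sigma$ and $\tau$. As $\nu$ has smaller size, this restriction vanishes modulo $V_{<\mu}$.
\end{proof}

\begin{prop}\label{pspan}
Let $\mu$ be reduced. The standard monomials of type $\mu$ are coefficients $\xi(N_\mu)$, for functionals $\xi$ whose restrictions form a basis of $O_\mu^*$. An arbitrary coefficient $\xi(N_\mu)$ equals the combination of these monomials given by $\xi|_{O_\mu}$, plus a $\T$-linear combination of standard monomials of smaller size. The standard monomials span $V$ over $\T$.
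\end{prop}

\begin{proof}
Consider the product of the string currents of $\mu$ in the standard order. By (\ref{eord}) it equals $N_\mu$ times a unit, times the Vandermonde determinants in the variables of equal strings. Ignoring the unit, the coefficients with strictly ordered exponents are dual to products of Schur polynomials, up to sign. The unit changes them triangularly with respect to degree. This proves the first assertion.

By Lemma \ref{lreg}, the class of $\xi(N_\mu)$ modulo $V_{<\mu}$ depends only on $\xi|_{O_\mu}$. If a type $\nu$ is not reduced, then $P_\nu$ either vanishes by (\ref{edm}) or contains a factor $S_i(cz)$. In the latter case its coefficients lie in $V_{<\nu}$, by (\ref{eR}). The other assertions now follow by induction on size and Lemma \ref{lspan}.
\end{proof}

The next result is the key step.

\begin{prop}\label{pkey}
Let $J\ne V$ be a stable subspace. The standard monomials are linearly independent over $\T$ modulo $J$.
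\end{prop}

\begin{proof}
Suppose that $\sum_bT_b\,b\in J$, where $b$ runs over a nonempty finite set of standard monomials and $0\ne T_b\in\T$. Choose such a relation with the largest number of points of a term as small as possible and, subject to this, with as few terms as possible. Let $M$ be the set of types that occur.

\medskip\noindent\emph{Step 1: normalizing the coefficients.}
We define a subgroup $\Lambda'\subset\Lambda$ containing the classes of all points occurring in $M$.
\begin{itemize}
\item If $M=\{\emptyset\}$, let $\Lambda'=0$.
\item Otherwise, in case (I), let $\omega$ be the least value of $c/q_j$ over the points $(j,c)$ that occur. Let $\Lambda'$ be spanned by the $e_{j,c}$ with $c/q_j\ge\omega$.
\item In case (G), define the \emph{windows} of $e_{j,c}$ and $f_{j,c}$ to be the images of $c$ and $c/\gamma$ in the ordered group $\Gamma/q^\Z$. Let $\omega$ be the least window that occurs. Let $\Lambda'$ be spanned by the basis elements of window at least $\omega$.
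\end{itemize}
Let $\Theta'$ be the set of elements of $\Theta$ whose class lies in $\Lambda'$, and let $\T'$ be the corresponding subalgebra of $\T$. The classes of $\Theta\setminus\Theta'$ are linearly independent modulo $\Lambda'$. In case (I) this is seen from the $f$-components of the $K_i(cz)$ and the bottoms of the strings $S_i(cz)$. In case (G) it is seen from the component of lower window in each class.

So for $t\in\Theta\setminus\Theta'$ we may choose $\varphi$ with $\varphi(t)=1$ that vanishes on $\Lambda'$ and on the rest of $\Theta$. The operators $D_{\varphi,n}$ kill every $b$ in the relation. By Lemma \ref{lT}, they allow us to differentiate the $T_b$ simultaneously with respect to the $h_{t,n}$, and to separate the powers of $R_t(0)$. Multiplying by a power of $R_t(0)$ at the end, we obtain a nontrivial relation that does not involve $t$. After finitely many such steps all $T_b$ lie in $\T'$. By minimality no term has been lost.

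If $M=\{\emptyset\}$, this gives $\vac\in J$, a contradiction. So some string occurs. In case (G) we assume for now that an $E$-string occurs in the window $\omega$.

\medskip\noindent\emph{Step 2: an operator that shortens strings.}
Let $(i,c)$ be the least head of an $E$-string occurring in $M$. Put $F=F_i(cz)$ and $K=K_i(cz)$. We claim:
\begin{itemize}
\item[(a)] $\chi_{F,t}$ has neither a zero nor a pole at $1$, for all $t\in\Theta'$;
\item[(b)] the point $(i,\gamma^{-2}c)$ lies in no $E$-string occurring in $M$.
\end{itemize}

In case (I), take a string $\sigma$ of color $j$ occurring in $M$ with $\bt\sigma=q_j\omega$. Its length is less than $k_j$, so
\begin{equation}\label{ekey}
q_ic\le q_j\tp\sigma=q_j^{2|\sigma|}\omega<\gamma^2\omega .
\end{equation}
This gives (b). An element of $\Theta'$ is $t=S_j(c'z)$ with $c'/q_j\ge\omega$. By (\ref{echi}) and (\ref{eb}), a zero or pole of $\chi_{F,t}$ at $1$ would force $q_ic\ge\gamma^2c'/q_j$, contrary to (\ref{ekey}). This gives (a).

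In case (G), $F$ has window $\omega/\gamma$. The failure of (a) or (b) would require a basis element of window $\omega/\gamma^2$ in $\Lambda'$. Moreover, no $F$-string occurring in $M$ has window $\omega/\gamma$. So $F$ has no poles with these strings, and its exchange factors with them are units.

By (a), (\ref{eYR}) and the proof of Lemma \ref{lT}, the operator $R_K(x)^{-1}Y(F,x)$ commutes with each $R_t(u)$, $t\in\Theta'$, up to a unit of $\C[[x,u]]$. The group $\C[[x,u]]^\times$ is divisible and the classes of $\Theta'$ are independent. Hence there is a homomorphism $\theta:\Lambda\to\C[[x,u]]^\times$ whose values on $\Theta'$ cancel these units. Let $Q(x)$ be the twist by $\theta$, and put
$$\Phi(x)=R_K(x)^{-1}Y(F,x)Q(x):\ V\to V((x)).$$
The coefficients of $\Phi(x)$ preserve $J$ and commute with $\T'$.

For an $E$-string $\tau$ of color $j$ set
$$Z_\tau(x,u)=\theta_\tau(x,u)\prod_{c'\in\tau}\zeta_{ji}(c'e^u,ce^x).$$
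For an $F$-string $\tau$, let $Z_\tau$ be $\theta_\tau$ times the exchange factor of $F$ with $F_\tau$; this is a unit. Let $\nu$ be any type whose points all occur in $M$. By Lemma \ref{lres} and (b), the only poles of $\Phi(x)P_\nu$ in $x$ come from the $E$-strings with head $(i,c)$. The factor $K$ in their residues is cancelled by $R_K(x)^{-1}$. Thus for $f\in\C[[x]]$,
\begin{equation}\label{ePhi}
\Res_xf(x)\Phi(x)P_\nu\doteq\sum_{\sigma}f(u_\sigma)\,\theta_{e_{i,c}}(u_\sigma,u_\sigma)
\prod_{\tau\in\nu_\sigma}Z_\tau(u_\sigma,u_\tau)\;P_{\nu_\sigma}.
\end{equation}
Here $\sigma$ runs over the $E$-strings of $\nu$ with head $(i,c)$. The type $\nu_\sigma$ has $\sigma^-$ in place of $\sigma$, with the same variable, and an empty string is discarded. The constant does not depend on $\nu$.

\medskip\noindent\emph{Step 3: removing all the least heads.}
Let $n\ge1$ be the largest number of $E$-strings with head $(i,c)$ in a member of $M$, and let $M_n\subset M$ be the set where it is attained. For $f\in\C[[x_1,\dots,x_n]]$, apply
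$$\Res_{x_n}\cdots\Res_{x_1}f(x)\,\Phi(x_n)\cdots\Phi(x_1)$$
to the relation. By (\ref{ePhi}), the types outside $M_n$ are killed.

Let $\mu\in M_n$, and let $u_1,\dots,u_n$ be the variables of its strings with head $(i,c)$. Let $\mu^-$ be obtained by removing the tops of all these strings. In iterating (\ref{ePhi}), write $Z_\sigma=Z_{\sigma^-}Z_{\{c\}}$ for each string that has not yet been shortened. We find that $P_\mu$ is sent to a nonzero constant times
\begin{multline}\label{eit}
\prod_{k=1}^n\Big(\theta_{e_{i,c}}(u_k,u_k)\prod_{\tau\in\mu^-}Z_\tau(u_k,u_\tau)\Big)\,P_{\mu^-}\\
\times\sum_{\pi\in\mathfrak S_n}f(u_{\pi1},\dots,u_{\pi n})\prod_{k<l}Z_{\{c\}}(u_{\pi k},u_{\pi l}).
\end{multline}

The function $Z_{\{c\}}(x,u)$ is a unit divided by $u-x$. So for a symmetric polynomial $s$ in $n$ variables we may take
$$f=\frac{s}{n!}\prod_{k<l}Z_{\{c\}}(x_k,x_l)^{-1},$$
and then the second line of (\ref{eit}) is $s(u_1,\dots,u_n)$.

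Now consider the factors in the first line. If $\tau$ is one of the shortened strings, then $Z_\tau$ is a unit by (\ref{eord}). Any other $E$-string $\tau$ has head greater than $(i,c)$. Its factors are units times the quotients $\zeta_{\tau,\sigma}/\zeta_{\tau,\sigma^-}$, for the $n$ strings $\sigma$ being shortened. These quotients are exactly what distinguishes the denominator of $N_\mu$ from that of $N_{\mu^-}$. Consequently
$$N_\mu\longmapsto\eta_\mu\,s(u_1,\dots,u_n)\,N_{\mu^-},$$
where $\eta_\mu$ is a unit of $O_\mu$ that does not depend on $s$.

\medskip\noindent\emph{Step 4: the new relation is nontrivial.}
By Proposition \ref{pspan}, the original relation has the form $\sum_{\mu\in M}\xi_\mu(N_\mu)\in J$, where each $\xi_\mu$ is a $\T'$-valued functional that is nonzero on $O_\mu$. We have shown that, for every $s$,
\begin{equation}\label{enew}
\sum_{\mu\in M_n}\xi_\mu(\eta_\mu\,s\,N_{\mu^-})\in J .
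\end{equation}
No $E$-string occurring in $M$ has head $(i,q_i^{-2}c)$. So $\mu$ can be recovered from $\mu^-$ and $n$, and the reduced types $\mu^-$ are distinct.

Choose $\mu\in M_n$ with $\mu^-$ of maximal size. The ring $O_\mu$ is topologically generated by $O_{\mu^-}$ and the power sums in the variables of the discarded one-point strings. These power sums differ from the power sums in $u_1,\dots,u_n$ by elements of $O_{\mu^-}$. Hence the spaces $\eta_\mu sO_{\mu^-}$ span a dense subspace of $O_\mu$. So for some $s$ the functional $\xi_\mu(\eta_\mu s\,\cdot\,)$ is nonzero on $O_{\mu^-}$.

For this $s$, rewrite (\ref{enew}) in standard monomials by Proposition \ref{pspan}. The part of type $\mu^-$ is nonzero, because no other summand contributes to it. We have obtained a nontrivial relation whose largest number of points is smaller, a contradiction.

\medskip
It remains to treat case (G) when only $F$-strings occur in the window $\omega$. The mirror symmetry preserves the windows, the order of the heads, and the definitions of $N_\mu$ and $\Theta'$. So Steps 2--4 apply with the following changes. We take the least head $(i,c)$ of an $F$-string. We use right multiplication by $E_i(\gamma^{-2}cz)$, which has window $\omega/\gamma$, in place of $Y(F,x)$. We use $L_i(\gamma^{-2}cz)$ in place of $K$. The only difference is that $R_{L_i}$ puts $L_{i,0}$ on the right, which contributes nonzero constants depending only on the class of $\nu$.
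\end{proof}

We can now prove the main theorem.

\begin{thm}\label{tmain}
Let $0\ne W\in\Cat$; for example, let $W$ be an integrable highest weight module of positive level, or any nonzero restricted module of generic level. Then $V_W$ is a free $\T$-module with the standard monomials as a basis. Its only stable subspaces are $0$ and $V_W$. In particular, $V_W$ is a simple nonlocal vertex algebra.
\end{thm}

\begin{proof}
The standard monomials span by Proposition \ref{pspan}. Proposition \ref{pkey} with $J=0$ shows that they form a basis. For any stable $J\neq V_W$, the same proposition then gives $J=0$.
\end{proof}

\begin{rem}
Together with (\ref{eT}), this gives a basis of $V_W$ over $\C$. For the Frenkel--Jing modules all $k_i$ equal $1$, so $V_W=\T\vac$ is an algebra of lattice type. For $\mathfrak{sl}_2$ at level $\ell$ there are $\ell-1$ fermionic generators for each $c\in\Gamma$. For type $B$ at level one there is one for each $c$, coming from the short simple root.
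\end{rem}

\section{The quantum vertex algebras $V_q(\g,\gamma)$ and their modules}

In this section we derive the consequences of Theorem \ref{tmain} for the problem of Frenkel and Jing.

\begin{thm}\label{tind}
For any nonzero $W,W'\in\Cat$ there is an isomorphism $V_W\cong V_{W'}$ that matches the generators.
\end{thm}

\begin{proof}
Restriction of fields maps $V_{W\oplus W'}$ homomorphically onto $V_W$ and onto $V_{W'}$. Since $V_{W\oplus W'}$ is simple, both maps are isomorphisms.
\end{proof}

We denote this algebra by $V_q(\g,\gamma)$, and we continue to abbreviate it to $V$. Define
$$\mathcal S(y):V\otimes V\to V\otimes V\otimes\C(y)$$
by multiplying $\la b_1(u'_1)\cdots\ra\otimes\la a_1(u_1)\cdots\ra$ by $\prod_{k,l}\rho_{a_k,b_l}(ye^{u'_l-u_k})$, for generators $a_k,b_l$. As with twists, this is well defined: on each pair of classes it is a scalar times the exponential of a bilinear expression in the $D_{\varphi,n}$. If $\mathcal S(y)(b\otimes a)=\sum_jb^{(j)}\otimes a^{(j)}\otimes f_j(y)$, then (\ref{eex}) gives, on every $W\in\Cat$,
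\begin{equation}\label{eSloc}
[a(z_1)b(z_2)]=\sum_jf_j(z_2/z_1)\,[b^{(j)}(z_2)a^{(j)}(z_1)].
\end{equation}

\begin{thm}\label{tqva}
The algebra $V_q(\g,\gamma)$ is nondegenerate. It is a quantum vertex algebra with the unitary rational quantum Yang--Baxter operator $\mathcal S(e^x)$, and this operator is unique. On any nonzero $W\in\Cat$, the map $\mathcal S(y)$ is uniquely determined by (\ref{eSloc}).
\end{thm}

\begin{proof}
Put $\mathbb K=\C((x_1))\cdots((x_n))$. Nondegeneracy means that, for every $n$, the map
$$V^{\otimes n}\otimes\mathbb K\to V((x_1))\cdots((x_n)),\qquad v_1\otimes\cdots\otimes v_n\otimes f\mapsto f\la v_1(x_1)\cdots v_n(x_n)\ra$$
has zero kernel. Call the kernel $\mathcal N$, and take a relation $\sum f\la v_1(x_1)\cdots v_n(x_n)\ra=0$. It remains true if we insert a factor $b(x_0)$, $b\in V$, at the left end of every product, or at the right end. After clearing denominators we may substitute $x_0=x_k+x$ and expand in $x$.

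First take for $b$ the fields $h$ of Lemma \ref{lD}, inserted on the left for $K_i$ and on the right for $L_i$. By (\ref{eh}), the principal part in $x$ shows that $\mathcal N$ is preserved by the $D_{\varphi,m}$ acting on the $k$-th factor. So $\mathcal N$ is preserved by twists in each factor.

Next insert a generator $a$ on the left. Moving it past the first $k-1$ factors twists them over $\mathbb K[[x]]$. These twists are invertible and preserve $\mathcal N$. Hence $\mathcal N$ is preserved by the modes of $Y(a,x)$ acting on the $k$-th factor.

By Theorem \ref{tmain}, $V$ is irreducible under these modes and the $D_{\varphi,m}$. It has countable dimension, so its commutant is $\C$. If $\mathcal N\ne0$, the density theorem, applied to each factor in turn, gives $\vac^{\otimes n}\otimes f\in\mathcal N$ with $f\ne0$. This is impossible, so $V$ is nondegenerate.

By (\ref{eSloc}), $V$ is a weak quantum vertex algebra whose $\mathcal S$-locality is given by $\mathcal S(e^x)$. The second assertion now follows from \cite{li1}, Corollary 5.13. For the last assertion, expand (\ref{eSloc}) at $z_k=ze^{x_k}$ and use nondegeneracy for $n=2$.
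\end{proof}

The group $\Gamma$ acts on $V$ by $v(z)\mapsto v^c(z)=v(cz)$. Following \cite{li5}, an \emph{equivariant $\phi$-coordinated quasi $V$-module} is a space $M$ with a linear map $Y_M:V\to\E(M)$ such that:
\begin{itemize}
\item $Y_M(\vac,z)=1$ and $Y_M(v^c,z)=Y_M(v,cz)$;
\item $Y_M(v,z_1)Y_M(v',z)$ becomes regular after multiplication by factors $z_1-cz$ with $c\in\Gamma$, and the expansion of the resulting fraction at $z_1=ze^x$ is $Y_M(Y(v,x)v',z)$.
\end{itemize}
We call $M$ \emph{normalized} if the $K_i^{\pm1}$ act by power series in $z^{-1}$, the $L_i^{\pm1}$ act by power series in $z$, and $K_{i,0}L_{i,0}=1$. In case (I) we also require each $K_{i,0}$ to be diagonalizable with eigenvalues in $q_i^\Z$.

\begin{thm}\label{tmod}
The category $\Cat$ is isomorphic to the category of normalized equivariant $\phi$-coordinated quasi $V_q(\g,\gamma)$-modules, the generators acting as the corresponding currents. In case (I), an irreducible highest weight module of type $1$ and level $\ell$ belongs to this category if and only if it is integrable.
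\end{thm}

\begin{proof}
By Theorem \ref{tind}, every object of $\Cat$ is such a module. Conversely, let $M$ be one. For generators $a,b$, the expansion of $[a(z_1)b(z)]$ on $M$ at $z_1=cze^x$ is $Y_M(Y(a^c,x)b,z)$. Such an expansion determines the fraction. So on $M$ these fractions satisfy (\ref{eex}) and have the same principal parts as in $V$. Expanding them in the two domains gives all the defining relations except those of Serre.

In particular, products of any number of generators are defined on $M$. By induction their expansions are the images under $Y_M$ of the corresponding series in $V$. Hence the wheel conditions hold on $M$, and so does (\ref{edm}) in case (I). Thus $M\in\Cat$. The two constructions are mutually inverse and preserve morphisms, because the generators generate $V$.

We have already seen that integrable highest weight modules lie in $\Cat$. Conversely, let $W\in\Cat$ be an irreducible highest weight module. Grade it by $\g$-weight $\lambda$ and degree $n\ge0$, so that the coefficient of $z^m$ in a current has degree $m$. By Proposition \ref{pS} and (\ref{eS0}), the operator $S_0$ for color $i$ gives a bijection
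$$W_{\lambda,n}\to W_{\lambda+k_i\alpha_i,\ n+\la\lambda,\alpha_i^\vee\ra+\mathrm{const}} .$$
Normalize the invariant form by $(\alpha_i,\alpha_j)=b_{ij}$. For a suitable linear function $l$, all these bijections preserve
$$n-\frac{(\lambda,\lambda)}{2r\ell}+l(\lambda).$$
The $k_i\alpha_i$ span a lattice of finite index and $n\ge0$, so this quantity is bounded below on the weights of $W$. It tends to $-\infty$ along every real root direction. Therefore all Chevalley generators act locally nilpotently, and $W$ is integrable.
\end{proof}

\end{document}
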